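\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\dr}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Minimal discs in every signature]{Minimal discs in anti-de Sitter space and in pseudo-hyperbolic spaces of every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the asymptotic Plateau problem for surfaces in the pseudo-hyperbolic space $\HH^{p,q}$, for all $p\geq2$ and $q\geq0$: every achronal loop at infinity bounds a conformal harmonic disc. The loop is only assumed to be continuous, and it may contain light-like segments. Earlier existence theorems concern the cases $p=2$ and $q=0$, where the normal bundle is definite. In anti-de Sitter space of any dimension, the disc is space-like outside a proper analytic subset, and it is smooth, embedded and space-like if the loop has a convex projection. In particular, the surface of Alday and Maldacena exists for every light-like polygon in the boundary of $AdS_5$ whose non-adjacent vertices are space-like separated. We also prove existence and uniqueness in the Dirichlet problem for harmonic maps to $\HH^{p,q}$.
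\end{abstract}
\maketitle

\section{Introduction}

\subsection{The asymptotic Plateau problem}

Let $E=\R^{p,q+1}$ be a real vector space with a symmetric bilinear form $\la\cdot,\cdot\ra$ of signature $(p,q+1)$, where $p\geq2$ and $q\geq0$. The pseudo-hyperbolic space is the quadric
\[
\HH^{p,q}=\{x\in E~|~\la x,x\ra=-1\}.
\]
It has signature $(p,q)$ and curvature $-1$. For $q=0$ it consists of two copies of hyperbolic space, and $\HH^{n,1}$ is the anti-de Sitter space $AdS_{n+1}$. We view its points as rays in $E$, and we compactify it by adding the set $\dr_\infty\HH^{p,q}$ of null rays. The asymptotic Plateau problem asks for a submanifold of zero mean curvature with a given boundary in $\dr_\infty\HH^{p,q}$.

Bonsante and Schlenker \cite{BS} solved it for space-like hypersurfaces of $AdS_{n+1}$. From the case $n=2$ they deduced that a quasi-symmetric homeomorphism of the circle has a unique quasi-conformal minimal Lagrangian extension. This is a counterpart of the Schoen conjecture, later proved by Markovi\'c \cite{Mk}. Their existence theorem was extended to light-like polygons in the boundary of $AdS_3$ by Tamburelli \cite{Ta}, to surfaces in $\HH^{2,q}$ by Labourie, Toulisse and Wolf \cite{LTW}, and to $p$-dimensional submanifolds of $\HH^{p,q}$ by Seppi, Smith and Toulisse \cite{SST}. See \cite{DMSST} for recent work on the surfaces of \cite{BS}. In the Riemannian case $q=0$, the basic results are due to Anderson \cite{An1,An2}.

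In all those results the normal bundle is definite. Either it is space-like, and one minimizes the area, or it is time-like, and the solution is a graph which maximizes the area.

\subsection{Surfaces with indefinite normal bundle}

We are interested here in surfaces in $\HH^{p,q}$ with $p\geq3$ and $q\geq1$. The normal bundle then has both space-like and time-like directions. The second variation of the area has infinite index and infinite coindex, and the surfaces are not graphs.

This is the case needed in the AdS/CFT correspondence. At strong coupling, a Wilson loop is described by a surface of zero mean curvature in $AdS_5$ bounded by the loop \cite{Ma}. According to Alday and Maldacena \cite{AM}, gluon scattering amplitudes are described in the same way, with a light-like polygon as boundary. The regularized area of such surfaces has been studied by integrability methods \cite{AMSV}, and a maximin argument for extremal surfaces of codimension two was proposed by Wall \cite{Wa}. Families of examples come from cyclic Higgs bundles \cite{Nie}. We are not aware of a general existence theorem in the literature, even for smooth curves in the boundary of $AdS_5$.

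\subsection{Achronal loops and minimal discs}

\begin{defi}\label{df:loop}
An \emph{achronal loop} is a Jordan curve $\Gamma\subset\dr_\infty\HH^{p,q}$ which can be represented by null vectors lying in an affine hyperplane of $E$ not containing $0$, in such a way that:
\begin{enumerate}
\item $\la\xi,\eta\ra\leq0$ for all $\xi,\eta\in\Gamma$, with strict inequality for at least one pair;
\item if $\la\xi,\eta\ra=0$, then the segment $[\xi,\eta]$ is contained in $\Gamma$.
\end{enumerate}
\end{defi}

For $q=0$ every Jordan curve is an achronal loop. For $p=2$ the achronal loops are the graphs of $1$-Lipschitz maps $S^1\to S^q$ which contain no pair of opposite points, as in \cite{BS,LTW,SST}.

In general, write $E=\R^{p-1,q}\oplus\R^2$ with the quadratic form $\la X,X\ra-uv$. The map $X\mapsto\xi_X=(X,1,\la X,X\ra)$ identifies $\R^{p-1,q}$ with an open subset of $\dr_\infty\HH^{p,q}$, and
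\begin{equation}\label{eq:mink}
-2\la\xi_X,\xi_Y\ra=\la X-Y,X-Y\ra .
\end{equation}
So a Jordan curve in $\R^{p-1,q}$ is an achronal loop as soon as any two of its points are space-like separated.

Let $\Sigma$ be a Riemann surface. A map $x:\Sigma\to\HH^{p,q}$ is \emph{harmonic} if, in conformal coordinates,
\[
\Delta x=Vx,\qquad\text{where } V=\la\dr_1x,\dr_1x\ra+\la\dr_2x,\dr_2x\ra .
\]
It is \emph{conformal} if $\la dx,dx\ra=\frac12V|dz|^2$. Where $V\neq0$, a conformal harmonic map is an immersion with zero mean curvature. Where $V>0$ this immersion is space-like.

\begin{defi}
A \emph{minimal disc bounded by $\Gamma$} is a continuous map $x$ from a closed topological disc to $\HH^{p,q}\cup\dr_\infty\HH^{p,q}$, together with a complex structure on the interior of the disc, such that:
\begin{itemize}
\item $x$ sends the boundary circle homeomorphically onto $\Gamma$;
\item $x$ sends the interior to $\HH^{p,q}$, and is conformal and harmonic there.
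\end{itemize}
\end{defi}

The word ``minimal'' only refers to the mean curvature. The interior may be conformally equivalent to $\C$, as happens for polygons in $AdS_3$.

\subsection{Existence of minimal discs}

Our main result is the following.

\begin{theorem}\label{tm:main}
For all $p\geq2$ and $q\geq0$, every achronal loop $\Gamma\subset\dr_\infty\HH^{p,q}$ bounds a minimal disc contained in the convex hull of $\Gamma$. The function $V$ of this disc is real-analytic and positive somewhere. In particular, outside a proper analytic subset, the disc is an immersed surface with zero mean curvature.
\end{theorem}

No regularity is required of $\Gamma$, which need not even be rectifiable. The proof is in Section \ref{sc:proof}.

\subsection{Regularity}

We say that $\Gamma$ has a \emph{convex projection} if there are linear forms $\pi_0,\pi_1,\pi_2$ on $E$ such that $\pi_0>0$ on $\Gamma$, and $(\pi_1/\pi_0,\pi_2/\pi_0)$ sends $\Gamma$ homeomorphically onto the boundary of a bounded convex domain in $\R^2$.

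\begin{theorem}\label{tm:reg}
The disc of Theorem \ref{tm:main} has the following properties.
\begin{enumerate}
\item If $q\leq1$ then $V\geq0$, so the disc is space-like outside a proper analytic subset.
\item If $\Gamma$ has a convex projection, then the disc is smoothly embedded. If moreover $q\leq1$, it is space-like everywhere.
\item If $p=2$, the disc is a space-like immersion everywhere.
\end{enumerate}
\end{theorem}

The third point is not new. We include it to show that Theorem \ref{tm:main} contains the existence of the maximal surfaces of \cite{BS,Ta,LTW}.

\subsection{Light-like polygons}

\begin{cor}\label{cr:polygon}
Let $X_1,\dots,X_N$, $N\geq4$, be the vertices of a closed polygon in the Minkowski space $\R^{n-1,1}$. Suppose that the sides are light-like and that non-adjacent vertices are space-like separated. Then the polygon bounds a minimal disc in $AdS_{n+1}$, which is space-like outside a proper analytic subset. If the vectors $\xi_{X_i}$ are linearly independent, the disc is a smooth, embedded, space-like surface.
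\end{cor}

For $n=4$ these are the surfaces of \cite{AM}. The last statement applies for instance to the hexagons which do not lie in the boundary of a hyperplane of $AdS_5$.

\subsection{Boundary data at finite distance}

The first step in the proof is an analog of the theorem of Douglas \cite{Do}. Let $D$ be the unit disc. A map $S^1\to S^1$ is called \emph{monotone} if it is continuous, weakly increasing and of degree one.

\begin{theorem}\label{tm:finite}
Let $\gamma:S^1\to\HH^{p,q}$ be a smooth space-like curve such that $\la\gamma(a),\gamma(b)\ra<-1$ for all $a\neq b$. There is a continuous map $x:\overline D\to\HH^{p,q}$, conformal and harmonic in $D$, whose boundary value is $\gamma\circ\phi$ for a monotone map $\phi$.
\end{theorem}

The hypothesis means that any two points of $\gamma$ are joined by a space-like geodesic. The same circle of ideas extends to every signature the theorem of Hamilton \cite{Ha} for hyperbolic targets.

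\begin{theorem}\label{tm:dirichlet}
Let $M$ be a compact connected Riemannian manifold with non-empty smooth boundary. Let $\gamma:\dr M\to\HH^{p,q}$ be a smooth map such that $\la\gamma(a),\gamma(b)\ra<0$ for all $a,b$. Then $\gamma$ has exactly one smooth harmonic extension $M\to\HH^{p,q}$ whose image lies in an open linear half-space of $E$.
\end{theorem}

Harmonic maps from surfaces to stationary Lorentzian manifolds have been studied before, see \cite{HJLZ} and the references there.

\subsection{The method and its limits}

In projective coordinates, the harmonic map equation says that all coordinates solve one scalar equation $\dv(\sigma\nabla y)=0$. We take the weight $\sigma$ as the unknown. The energy is indefinite as a function of the map. Once the linear equation is solved, however, it is positive, because of achronality and the maximum principle. The saddle point problem thus becomes a minimization problem. The positivity is a weighted form of the formula of Douglas \cite{Do}. Solving the linear equation first is also the idea behind the use of horospherical coordinates by Spencer and Zirnbauer \cite{SZ} in the hyperbolic sigma model, and behind Symanzik's random walk representation \cite{Sy}.

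To go to infinity we need a substitute for the gradient estimate for maximal graphs. We map $\Gamma$ to a convex plane curve, and extend this map by solving the same linear equation. By the argument of Rad\'o, Kneser and Choquet, in the form given in \cite{AN}, the extension is a diffeomorphism. In the resulting coordinates the boundary values cannot be lost in a limit. The main estimate shows that the complex structures cannot degenerate either.

We make no claim of uniqueness for minimal discs, since it already fails in $\HH^3$ \cite{An2}. Outside the cases listed in Theorem \ref{tm:reg} we do not exclude singular points, and for $q\geq2$ we do not exclude regions where $V<0$. The proof of Theorem \ref{tm:main} is specific to surfaces.

\subsection{What follows}

Section \ref{sc:prelim} contains the projective form of the equation, some facts on linear equations in the disc, and the convex model of an achronal loop. Section \ref{sc:finite} solves the problem at finite distance. The interior estimate is proved in Section \ref{sc:estimate}, and the results on loops at infinity follow in Section \ref{sc:proof}. Theorem \ref{tm:dirichlet}, which is independent of them, is proved in Appendix \ref{sc:dirichlet}.

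\section{Harmonic maps in projective coordinates}\label{sc:prelim}

\subsection{The equation}

Here and in Section \ref{sc:finite}, $E$ can be any finite-dimensional space with a non-degenerate symmetric bilinear form. We fix a basis which is orthonormal for this form, and denote by $|\cdot|$ the Euclidean norm for which it is also orthonormal. Thus $|\la v,w\ra|\leq|v||w|$. We put
\[
Q(y)=-\la y,y\ra ,\qquad \la\nabla y,\nabla y\ra=\sum_i\la\dr_iy,\dr_iy\ra .
\]

\begin{lemma}\label{lm:equation}
Let $y$ be a smooth map from a Riemannian manifold to $\{Q>0\}$. Set $r=\sqrt{Q(y)}$, $\sigma=r^{-2}$ and $x=y/r$. Then
\begin{equation}\label{eq:metric}
\la dx,dx\ra=(d\log r)^2+\sigma\la dy,dy\ra .
\end{equation}
If $\dv(\sigma\nabla y)=0$, then $x$ is harmonic, and
\begin{equation}\label{eq:r}
\dv(\sigma\nabla r)=-V/r .
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from $dy=x\,dr+r\,dx$ and $\la x,dx\ra=0$. With $\psi=1/r$ we have $\dv(\sigma\nabla y)=\psi\Delta x-x\Delta\psi$. If this vanishes then $\Delta x=(\Delta\psi/\psi)x$. Differentiating $\la x,x\ra=-1$ twice shows that $\Delta\psi/\psi=V$. Finally $\sigma\nabla r=-\nabla\psi$, which gives (\ref{eq:r}).
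\end{proof}

\subsection{Linear equations in the disc}

Given a positive function $\sigma$, we call $u$ \emph{$\sigma$-harmonic} if $\dv(\sigma\nabla u)=0$. On a surface this only depends on the conformal structure. We use freely the standard theory of this equation when $\sigma$ is bounded above and below: the maximum principle, the De Giorgi--Nash estimates in the interior and at the boundary, and the Schauder estimates \cite{GT}. By the maximum principle, a vector-valued $\sigma$-harmonic map takes its values in the convex hull of its boundary values. We also use Caccioppoli's inequality: for compactly supported $\chi$,
\begin{equation}\label{eq:cacc}
\int\chi^2\sigma|\nabla u|^2\leq4\sup|u|^2\int\sigma|\nabla\chi|^2 .
\end{equation}

\begin{lemma}\label{lm:positive}
Let $\sigma$ be measurable on $D$ and bounded above and below by positive constants. Let $y$ be the $\sigma$-harmonic extension of a smooth map $\gamma:S^1\to E$. Let $B$ be a symmetric bilinear form on $E$ such that $B(\gamma(a)-\gamma(b),\gamma(a)-\gamma(b))\geq0$ for all $a,b$. Then
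\[
\int_D\sigma B(\nabla y,\nabla y)\geq0 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\sigma$ is smooth on $\overline D$, and let $u$ be the $\sigma$-harmonic extension of $B(\gamma,\gamma)$. For fixed $a\in S^1$, the function
\[
u-2B(y,\gamma(a))+B(\gamma(a),\gamma(a))
\]
is $\sigma$-harmonic, non-negative on $S^1$, and zero at $a$. So its outer normal derivative at $a$ is non-positive, that is, $\dr_\nu u\leq2B(\dr_\nu y,y)$ at $a$. Multiply by $\sigma$ and integrate over $S^1$. The left-hand side gives $0$ and the right-hand side gives $2\int_D\sigma B(\nabla y,\nabla y)$.

In general, approximate $\sigma$ almost everywhere by smooth functions with the same bounds. The solutions then converge in $H^1$.
\end{proof}

The next lemma is the argument of Rad\'o, Kneser and Choquet, see \cite{AN}. We will use a result of Hartman and Wintner \cite{HW}: if $\sigma$ is smooth, a non-constant $\sigma$-harmonic function $u$ on a surface has, near a critical point $z_0$, the leading term $u(z_0)+\mathrm{Re}\,(c(z-z_0)^k)$, with $c\neq0$ and $k\geq2$. In particular $z_0$ is an isolated zero of $\nabla u$, of negative index.

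\begin{lemma}\label{lm:rado}
Consider a closed topological disc whose interior carries a complex structure and a smooth positive function $\sigma$. Let $u$ be continuous on the disc and $\sigma$-harmonic in its interior.
\begin{enumerate}
\item Suppose that $u$ is real-valued and non-constant, with a critical point $z_0$. Then one of the sets $\{u>u(z_0)\}$ and $\{u<u(z_0)\}$ meets the boundary circle in a disconnected set.
\item Suppose that $u$ has values in $\R^2$, and that its boundary value is a monotone, positively oriented parametrization of the boundary of a bounded convex domain. Then $u$ is an orientation-preserving diffeomorphism from the open disc onto this domain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the maximum principle, every component of either set meets the boundary. If the conclusion failed, both sets would be connected. Around $z_0$ they alternate in at least four sectors. Joining two consecutive positive sectors inside the first set gives a Jordan curve through $z_0$ which separates two negative sectors, a contradiction.

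(2) A half-plane meets a convex curve in a connected set. So, by (1), no non-trivial linear combination of the components of $u$ has a critical point, and $u$ is a local diffeomorphism. By the strong maximum principle it sends the open disc to the open domain. It is proper, hence a covering, hence a diffeomorphism, and it has degree one.
\end{proof}

Suppose now that $\sigma$ is smooth in $D$ and bounded above and below, and that a monotone map $\phi:S^1\to S^1$ is given. For a continuous map $\alpha$ on $S^1$, we denote by $\hat\alpha$ the $\sigma$-harmonic extension of $\alpha\circ\phi$.

\begin{lemma}\label{lm:jacobian}
For smooth functions $\alpha,\beta:S^1\to\R$, the integral $\int_D|d\hat\alpha\wedge d\hat\beta|$ is bounded by a constant which depends on $\alpha$ and $\beta$, but not on $\sigma$ or $\phi$.
\end{lemma}

\begin{proof}
Let $\iota:S^1\to\R^2$ be the inclusion, and write $J$ for the Jacobian determinant. Choose $M$ so large that the four curves $M\iota\pm(\alpha,\beta)$ and $M\iota\pm(\beta,\alpha)$ are convex and positively oriented. By Lemma \ref{lm:rado} their extensions have positive Jacobian. Since
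\[
J(M\hat\iota+u)+J(M\hat\iota-u)=2M^2J(\hat\iota)+2J(u),
\]
we obtain $|J(\hat\alpha,\hat\beta)|\leq M^2J(\hat\iota)$. The right-hand side has integral $\pi M^2$.
\end{proof}

\subsection{The convex model of an achronal loop}\label{ssc:model}

Let $\Gamma$ be an achronal loop, represented as in Definition \ref{df:loop}, and let $\xi:S^1\to\Gamma\subset E$ be a homeomorphism. The interiors of the maximal segments contained in $\Gamma$ correspond to disjoint open arcs of $S^1$. Let $F$ be the complement of these arcs. It has at least three points, since two segments cannot form a Jordan curve.

Let $\Omega\subset D$ be the interior of the convex hull of $F$. Its boundary is obtained from $S^1$ by replacing each of those arcs by its chord. We define a homeomorphism $g:S^1\to\dr\Omega$ by requiring that $g$ be the identity on $F$, and that $g\circ\xi^{-1}$ be affine on each segment of $\Gamma$. If $\Gamma$ contains no segment, then $\Omega=D$ and $g$ is the identity.

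Let $Z\subset E\times\overline\Omega$ be the convex hull of the curve $(\xi,g)$. It is compact.

\begin{lemma}\label{lm:model}
Let $(y,w)\in Z$. Then $Q(y)\geq0$, with equality if and only if $w\in\dr\Omega$. In that case $y=\xi(g^{-1}(w))$.
\end{lemma}

\begin{proof}
Write $(y,w)=\sum m_i(\xi(a_i),g(a_i))$ with $m_i>0$ and $\sum m_i=1$. Then $Q(y)=-\sum m_im_k\la\xi(a_i),\xi(a_k)\ra$ is non-negative. It vanishes exactly when any two of the $\xi(a_i)$ are joined by a segment in $\Gamma$. Suppose this holds. If three of these points were not collinear, $\Gamma$ would be a triangle on which the bilinear form vanishes, which is excluded. So $Q(y)=0$ if and only if the $\xi(a_i)$ are all equal or all lie in one maximal segment.

On the other hand, $w\in\dr\Omega$ if and only if the $g(a_i)$ are all equal or all lie in one of the chords. This is the same condition. When it holds, $y=\xi(g^{-1}(w))$ because $\xi\circ g^{-1}$ is affine on the chords.
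\end{proof}

\section{The Plateau problem at finite distance}\label{sc:finite}

\begin{prop}\label{pr:finite}
Let $\gamma:S^1\to E$ be a smooth map. Suppose that, for some $\kappa>0$ and all $a,b\in S^1$,
\begin{equation}\label{eq:hyp}
\la\gamma(a),\gamma(b)\ra<0,\qquad \la\gamma(a)-\gamma(b),\gamma(a)-\gamma(b)\ra\geq\kappa|a-b|^2 .
\end{equation}
Then there are a monotone map $\phi$, and a continuous map $y$ from $\overline D$ to the convex hull of $\gamma$, smooth in $D$ and equal to $\gamma\circ\phi$ on $S^1$, such that $\dv(\nabla y/Q(y))=0$ and $y/\sqrt{Q(y)}$ is conformal.
\end{prop}

A curve as in Theorem \ref{tm:finite} satisfies (\ref{eq:hyp}), so that theorem follows from the proposition and Lemma \ref{lm:equation}. The rest of this section is the proof of the proposition.

\subsection{The functional}

By the first condition in (\ref{eq:hyp}), $Q$ is positive on the convex hull of $\gamma$. Choose $A>1$ such that
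\begin{equation}\label{eq:A}
e^{-2(A-1)}<Q<e^{2(A-1)}
\end{equation}
on this convex hull. We call a pair $(\phi,f)$ \emph{admissible} if $\phi$ is an orientation-preserving smooth diffeomorphism of $S^1$, and $f\in H^1(D)$ satisfies $|f|\leq A$ and has trace $-\frac12\log Q(\gamma\circ\phi)$. For such a pair, let $y$ be the $e^{2f}$-harmonic extension of $\gamma\circ\phi$, and set
\[
\cF(\phi,f)=\int_D|\nabla f|^2+e^{2f}\la\nabla y,\nabla y\ra .
\]

Since $\gamma$ is Lipschitz, the second condition in (\ref{eq:hyp}) allows us to apply Lemma \ref{lm:positive} to the form $\la v,v\ra-\kappa'|v|^2$, for some $\kappa'>0$. We obtain
\begin{equation}\label{eq:coercive}
\cF(\phi,f)\geq\int_D|\nabla f|^2+\kappa'e^{-2A}|\nabla y|^2 .
\end{equation}

Take a minimizing sequence $(\phi_k,f_k)$, with associated maps $y_k$. By (\ref{eq:coercive}), $f_k$ and $y_k$ are bounded in $H^1$. As $\cF$ is invariant under M\"obius transformations of $D$, we can suppose that the $\phi_k$ fix three given points. Since $\gamma$ is a Jordan curve, the Courant--Lebesgue lemma \cite{Co} shows that the $\phi_k$ are equicontinuous. By the De Giorgi--Nash estimates the $y_k$ are then equicontinuous on $\overline D$.

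After extraction, $\phi_k$ converges uniformly to a monotone map $\phi$, and $y_k$ converges to a map $y$, uniformly and weakly in $H^1$. We will pass to the limit in the first variation, so no semicontinuity of $\cF$ is needed.

\subsection{Two variations}

We use the following standard fact. Let $P_s$ be a family of fields of symmetric matrices on $D$, uniformly positive definite, and bounded together with their first two derivatives in $s$. Let $u_s$ solve $\dv(P_s\nabla u_s)=0$ with fixed boundary values. Then $\|\nabla\dot u_s\|_{L^2}\leq C\|\nabla u_s\|_{L^2}$, and
\[
\frac d{ds}\int P_s\nabla u_s\cdot\nabla u_s=\int\dot P_s\nabla u_s\cdot\nabla u_s .
\]
So the second derivative of this energy is bounded by $C\|\nabla u_0\|^2_{L^2}$. We apply this to each coordinate of $y_k$. Along each of the two variations below, the second derivative of $\cF$ is therefore bounded independently of $k$. As the sequence is minimizing, the first derivatives at $s=0$ must have non-negative lower limit.

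\emph{Varying the weight.} Put $d_k=e^{-2f_k}-Q(y_k)$. These functions are bounded in $H^1_0(D)$, and $|d_k|\leq e^{2A}$. By (\ref{eq:A}), $d_k<0$ where $f_k\geq A-1$, and $d_k>0$ where $f_k\leq-A+1$. So $(\phi_k,f_k+sd_k)$ is admissible for $0\leq s\leq e^{-2A}$. The derivative of $\cF$ at $s=0$ is
\[
2\int\nabla f_k\cdot\nabla d_k+2\int d_k\,e^{2f_k}\la\nabla y_k,\nabla y_k\ra .
\]
The first term equals $-\int e^{2f_k}\nabla(e^{-2f_k})\cdot\nabla d_k$. Testing the equation of $y_k$ against $d_ky_k$ shows that the second equals $\int e^{2f_k}\nabla(Q(y_k))\cdot\nabla d_k$. The derivative is thus $-\int e^{2f_k}|\nabla d_k|^2$, and we conclude that
\begin{equation}\label{eq:d}
d_k\to0\quad\text{in }H^1(D).
\end{equation}

\emph{Varying the conformal structure.} Let $S$ be a smooth, compactly supported field of traceless symmetric matrices on $D$. The matrix $P_s=\exp(sS)$ has determinant one, so $\int P_s\nabla u\cdot\nabla u$ is the Dirichlet integral of a smooth conformal structure on $\overline D$. This structure is uniformized by a smooth diffeomorphism of $\overline D$, which carries $(\phi_k,f_k)$ to a new admissible pair. Its energy is
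\[
\int_D\sum_{i,l}(P_s)_{il}\left(\dr_if_k\,\dr_lf_k+e^{2f_k}\la\dr_iy_{k,s},\dr_ly_{k,s}\ra\right),
\]
where $y_{k,s}$ solves $\dv(e^{2f_k}P_s\nabla y_{k,s})=0$ with the same boundary values as $y_k$. Since $s$ can have either sign,
\begin{equation}\label{eq:hopf}
\int_D\sum_{i,l}S_{il}\left(\dr_if_k\,\dr_lf_k+e^{2f_k}\la\dr_iy_k,\dr_ly_k\ra\right)\to0 .
\end{equation}

\subsection{The limit}

By (\ref{eq:d}), a subsequence of $f_k$ converges almost everywhere to $f=-\frac12\log Q(y)$. Hence $\dv(\nabla y/Q(y))=0$ in the weak sense. The map $y$ is locally H\"older continuous, and the Schauder estimates then show that it is smooth in $D$.

Let $\chi$ be a cut-off function. Testing the equation of $y_k$ against $\chi^2(y_k-y)$, with the Euclidean scalar product, shows that $\nabla y_k\to\nabla y$ in $L^2_{loc}$. Since $2\nabla f_k=-e^{2f_k}\nabla(Q(y_k)+d_k)$, we also have $\nabla f_k\to\nabla f$ in $L^2_{loc}$. By (\ref{eq:hopf}), the traceless part of $df^2+e^{2f}\la dy,dy\ra$ vanishes. By (\ref{eq:metric}) this says that $y/\sqrt{Q(y)}$ is conformal, and Proposition \ref{pr:finite} is proved.

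\section{The interior estimate}\label{sc:estimate}

From now on $E=\R^{p,q+1}$, $\Gamma$ is an achronal loop, and $\xi$, $g$, $\Omega$, $Z$ are as in Section \ref{ssc:model}.

\subsection{Approximation by smooth curves}

Smoothing $\Gamma$ can create pairs of time-like separated points. We repair this with a small, fast oscillation in additional space-like dimensions.

\begin{lemma}\label{lm:approx}
There are orthogonal sums $E_j=E\oplus E'_j$, and smooth curves $\gamma_j:S^1\to E_j$ satisfying (\ref{eq:hyp}) with constants $\kappa_j>0$, such that $\sup|\gamma_j-\xi|\to0$.
\end{lemma}

\begin{proof}
We write $S^1=\R/2\pi\mathbb Z$, and denote by $u\in[0,\pi]$ the distance between $a$ and $b$. Let $\xi_j$ be mollifications of $\xi$ by non-negative kernels, converging uniformly to $\xi$. Then $\la\xi_j(a),\xi_j(b)\ra\leq0$. Since $\la\xi(a)-\xi(b),\xi(a)-\xi(b)\ra\geq0$, there are positive numbers $\epsilon_j\to0$ and $N_j$ such that
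\[
\la\xi_j(a)-\xi_j(b),\xi_j(a)-\xi_j(b)\ra\geq-\min(\epsilon_j,N_ju^2).
\]
For $n\geq2$, consider the curve $o_n(a)=n^{-1/2}(e^{ia},\dots,e^{ina})$ in the unit sphere of $\C^n$. There is a universal constant $c_0>0$ such that
\[
|o_n(a)-o_n(b)|^2=\frac2n\sum_{k=1}^n(1-\cos ku)\geq c_0\min(1,n^2u^2).
\]
Indeed, if $nu\leq2\pi$ it suffices to keep the terms with $k\leq n/2$, and otherwise $|\sum\cos ku|\leq\pi/u\leq n/2$.

Choose $n_j\geq2$ with $n_j^2\epsilon_j\geq N_j$, put $\lambda_j=(2\epsilon_j/c_0)^{1/2}$, and define
\[
\gamma_j=(\xi_j,\ \lambda_jo_{n_j},\ \sqrt2\lambda_j)\in E\oplus\C^{n_j}\oplus\R ,
\]
where the form is positive on $\C^{n_j}$ and negative on the last factor. Then $\la\gamma_j(a),\gamma_j(b)\ra\leq-\lambda_j^2$, and $\la\gamma_j(a)-\gamma_j(b),\gamma_j(a)-\gamma_j(b)\ra\geq\min(\epsilon_j,N_ju^2)$.
\end{proof}

The dimension of $E_j$ is unbounded, but none of the estimates below depends on it.

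Let $y_j$ and $\phi_j$ be given by Proposition \ref{pr:finite} for $\gamma_j$, and let $\sigma_j=1/Q(y_j)$. The notation $\hat\alpha$ now refers to $\sigma_j$ and $\phi_j$, so that $y_j=\hat\gamma_j$. Put
\[
\theta_j=\hat g .
\]
By Lemma \ref{lm:rado}, $\theta_j$ is an orientation-preserving diffeomorphism from $D$ to $\Omega$. The map $(\hat\xi,\hat g)$ takes its values in $Z$, so
\begin{equation}\label{eq:Z}
\sup_D\ \mathrm{dist}\big((y_j,\theta_j),Z\big)\to0 .
\end{equation}
In particular the $y_j$ are uniformly bounded, and the $\sigma_j$ are uniformly bounded below. Lemma \ref{lm:model} and the compactness of $Z$ give two more properties.
\begin{enumerate}
\item[(a)] For each compact $L\subset\Omega$ there is $c>0$ such that, for large $j$, $Q(y_j)\geq c$ on $\theta_j^{-1}(L)$.
\item[(b)] For each $c>0$ there is a compact $L\subset\Omega$ such that, for large $j$, $\{Q(y_j)\geq c\}\subset\theta_j^{-1}(L)$.
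\end{enumerate}

\subsection{A local bound on the energy}

\begin{prop}\label{pr:energy}
For each compact set $L\subset\Omega$,
\[
\limsup_{j\to\infty}\int_{\theta_j^{-1}(L)}|\nabla\theta_j|^2<\infty .
\]
\end{prop}

We will truncate the surface where the conjugate functions of $\theta_j$ reach the size $T$. The energy of the truncated surface is always at most of order $T$. Conformality improves this to $o(T)$, while a degeneration would force it to be at least of order $T$.

\begin{proof}
We take $j$ large and drop it from the notation. We identify $D$ with $\Omega$ through $\theta=(\theta^1,\theta^2)$; gradients and integrals still refer to the coordinates of $D$. Let $r$, $x$ and $V$ be associated to $y$ as in Lemma \ref{lm:equation}.

We can suppose that $L$ is convex and non-empty. Let $L_1\subset\Omega$ be a compact convex neighborhood of $L$. By (a) there is $c>0$ such that $r\geq3c$ on $L_1$. By (b) there is a compact set $L_2\subset\Omega$ which contains $\{r\geq c\}$. Let $\chi$ be a smooth, compactly supported function on $\Omega$, equal to $1$ on $L_2$. These choices are independent of $j$, and the constants denoted by $C$ depend only on them and on $\Gamma$. On the support of $\chi$ we have $C^{-1}\leq\sigma\leq C$.

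\medskip
\emph{Step 1: conjugate functions.} Define $t=(t^1,t^2)$ by $dt^i=\sigma*d\theta^i$, normalized to vanish at some point of $L$. Then
\begin{equation}\label{eq:conj}
|\nabla t|=\sigma|\nabla\theta|,\qquad dt^1\wedge dt^2=\sigma^2d\theta^1\wedge d\theta^2 .
\end{equation}
The Jacobian of the map $(\theta^i,t^i)$ is $\sigma|\nabla\theta^i|^2>0$. So $t^i$ is strictly monotone along each level set of $\theta^i$, which is a chord of $\Omega$. Therefore $(\theta^i,t^i)$ is injective. Since $|\theta^i|\leq1$, it follows that for all $T>0$,
\begin{equation}\label{eq:linear}
\int_{\{|t|\leq T\}}\sigma|\nabla\theta|^2\leq8T .
\end{equation}

For $T\geq1$, let $\tau_T$ be a smooth function of $|t|$ with values in $[0,1]$, equal to $1$ for $|t|\leq T$ and to $0$ for $|t|\geq2T$, with derivative bounded by $2/T$. By (\ref{eq:conj}) and (\ref{eq:linear}),
\begin{equation}\label{eq:tau}
\int_{\mathrm{supp}\,\chi}|\nabla\tau_T|^2\leq C/T .
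\end{equation}
Let $W_T=L_2\cap\{|t|\leq2T\}$. We apply (\ref{eq:cacc}) with the cut-off function $\chi\tau_{2T}$. As $|\nabla\chi|\leq C|\nabla\theta|$, we find that for every continuous map $\alpha$ from $S^1$ to a Euclidean space,
\begin{equation}\label{eq:alpha}
\int_{W_T}|\nabla\hat\alpha|^2\leq CT\sup|\alpha|^2 .
\end{equation}

\medskip
\emph{Step 2: the area.} Since $x$ is conformal, $V^2/4$ is the Gram determinant of $\dr_1x$ and $\dr_2x$ for $\la\cdot,\cdot\ra$. Hence $|V|\leq2|\dr_1x\wedge\dr_2x|$. On $L_2$ the differential of $y\mapsto y/\sqrt{Q(y)}$ is bounded, so that
\[
|V|\leq C|\dr_1y\wedge\dr_2y|\quad\text{on }L_2 .
\]
Let $\eta\in(0,1)$. Choose a smooth map $\alpha:S^1\to E$ with $|\alpha-\xi|\leq\eta$, and write $\gamma_j=\alpha+\beta$. For $j$ large, $|\beta|\leq2\eta$. We have
\[
|\dr_1y\wedge\dr_2y|\leq|\dr_1\hat\alpha\wedge\dr_2\hat\alpha|+C|\nabla\hat\beta|\,\big(|\nabla\hat\alpha|+|\nabla\hat\beta|\big).
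\]
The first term is controlled by Lemma \ref{lm:jacobian}, applied to the pairs of coordinates of $\alpha$. The second is controlled by (\ref{eq:alpha}) and the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{eq:area}
\int_{W_T}|V|\leq C_\eta+C\eta T .
\end{equation}
Here and below, $C_\eta$ may also depend on $\eta$, but not on $j$ or $T$.

\medskip
\emph{Step 3: from the area to the energy.} The function $V$ gives no pointwise bound on the derivatives, because the surface could be almost light-like. We use (\ref{eq:r}) instead. Let $u=r+c|\theta|^2$, so that
\[
\dv(\sigma\nabla u)=2c\,\sigma|\nabla\theta|^2-V/r .
\]
Let $h$ be a smooth convex function on $\R$, with $h=0$ on $(-\infty,2c]$ and $h'=1$ on $[3c,\infty)$. Since $|\theta|\leq1$, the function $h(u)$ is supported in $\{r\geq c\}\subset L_2$. Moreover $h'(u)=1$ on $L_1$. By convexity,
\[
\dv(\sigma\nabla h(u))\geq h'(u)\left(2c\,\sigma|\nabla\theta|^2-V/r\right).
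\]
Multiplying by $\tau_T$ and integrating by parts gives
\[
\int_{L_1\cap\{|t|\leq T\}}\sigma|\nabla\theta|^2\leq C\int_{W_T}|V|+C\int_{W_T}|\nabla\tau_T|\,\big(|\nabla y|+|\nabla\theta|\big).
\]
The last integral is at most $C$, by (\ref{eq:tau}) and (\ref{eq:alpha}). With (\ref{eq:area}) we obtain, for all $T\geq1$,
\begin{equation}\label{eq:upper}
\int_{L_1\cap\{|t|\leq T\}}\sigma|\nabla\theta|^2\leq C_\eta+C\eta T .
\end{equation}

\medskip
\emph{Step 4: a lower bound.} Let now $T=\max_L|t|$, and let $\delta>0$ be the Euclidean distance in $\Omega$ from $L$ to $\dr L_1$. For $0<R\leq T$ the set $\{|t|=R\}$ meets $L$. It is a smooth curve, since $t$ is a local diffeomorphism by (\ref{eq:conj}). Consider a component of it which meets $L$.

Suppose that this component is contained in $L_1$. Then it is a closed curve, and it bounds a disc in $L_1$. By Stokes' formula the integral of $dt^1\wedge dt^2$ over this disc is an integer multiple of $\pi R^2$. By (\ref{eq:conj}) this integral is positive and at most $C$. So $R\leq R_0$, for a constant $R_0$ independent of $j$.

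For $R_0<R\leq T$ the component must therefore leave $L_1$. The curve $L_1\cap\{|t|=R\}$ then has Euclidean length at least $\delta$ in $\Omega$. By (\ref{eq:conj}) and the coarea formula,
\begin{equation}\label{eq:lower}
\int_{L_1\cap\{|t|\leq T\}}\sigma|\nabla\theta|^2\geq\int_0^T\Big(\int_{L_1\cap\{|t|=R\}}|\nabla\theta|\,|dz|\Big)dR\geq\delta(T-R_0).
\end{equation}

To conclude, choose $\eta$ so that $C\eta\leq\delta/2$ in (\ref{eq:upper}). Comparing (\ref{eq:upper}) and (\ref{eq:lower}) shows that $T=\max_L|t|$ is bounded as $j\to\infty$. The proposition then follows from (\ref{eq:linear}).
\end{proof}

\subsection{Bounds on all derivatives}

Let $J_j$ be the complex structure on $\Omega$ obtained by pushing forward that of $D$ by $\theta_j$.

\begin{lemma}\label{lm:compact}
On each compact subset of $\Omega$, the derivatives of any given order of $J_j$ and of $y_j\circ\theta_j^{-1}$ are bounded as $j\to\infty$. The component of $y_j\circ\theta_j^{-1}$ in $E'_j$ tends to zero there with all its derivatives.
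\end{lemma}

\begin{proof}
Let $L\subset\Omega$ be compact and convex, with non-empty interior. Let $\Omega'$ be an open convex neighborhood of $L$, relatively compact in $\Omega$. Choose a biholomorphism $\zeta_j:D\to(\Omega',J_j)$ with $\zeta_j(0)\in L$, and put $Y_j=y_j\circ\theta_j^{-1}\circ\zeta_j$.

The maps $\zeta_j$ and $Y_j$ are uniformly bounded. They are harmonic for the weight $1/Q(Y_j)$, which is bounded above and below by (a). We apply the De Giorgi--Nash estimate, and then repeatedly the Schauder estimates, to their compositions with unit linear forms. This bounds all their derivatives on compact subsets of $D$, independently of $\dim E_j$. The same linear estimates show that the $E'_j$-component of $Y_j$, which tends to zero uniformly, tends to zero with all its derivatives on compact subsets.

Fix a smooth function with compact support in $\Omega'$, equal to $1$ on $L$. By Proposition \ref{pr:energy}, its pull-back by $\zeta_j$ has bounded Dirichlet integral. So the annulus $D\setminus\zeta_j^{-1}(L)$ has modulus bounded below. By Gr\"otzsch's theorem \cite{Ah}, the continuum $\zeta_j^{-1}(L)$, which contains $0$, lies in a compact set $K\subset D$ independent of $j$.

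It remains to bound the inverse of $d\zeta_j$ on $K$. Take any subsequence along which $\zeta_j$ and the weights converge smoothly on compact sets, and let $\zeta$ be the limit. Since $\zeta(K)\supset L$, the function $\ell\circ\zeta$ is non-constant for every non-zero linear form $\ell$. A critical point of $\ell\circ\zeta$ would be isolated and of non-zero index. It would thus give a critical point of $\ell\circ\zeta_j$ for large $j$, which is impossible. So $d\zeta$ is invertible everywhere, and the bound follows.

Consequently the maps $\zeta_j^{-1}$ have bounded derivatives of all orders on $L$, and this proves the lemma.
\end{proof}

\section{Proof of the main results}\label{sc:proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Lemma \ref{lm:compact}, a subsequence of $J_j$ converges smoothly on compact sets to a complex structure $J$ on $\Omega$. We can also suppose that $y_j\circ\theta_j^{-1}$ converges in the same way to a map $y:\Omega\to E$. By (\ref{eq:Z}),
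\[
(y(w),w)\in Z\quad\text{for all }w\in\Omega .
\]
In particular $y$ takes its values in the convex hull of $\Gamma$, and $Q(y)>0$ by Lemma \ref{lm:model}. The equation $\dv(\nabla y/Q(y))=0$ and the conformality pass to the limit. So $x=y/\sqrt{Q(y)}$ is a conformal harmonic map from $(\Omega,J)$ to $\HH^{p,q}$.

Let $w_k\to w\in\dr\Omega$. If $y'$ is a limit point of $y(w_k)$, then $(y',w)\in Z$, so $y'=\xi(g^{-1}(w))$ by Lemma \ref{lm:model}. Hence $y$ extends continuously to $\overline\Omega$, and its boundary value is the homeomorphism $\xi\circ g^{-1}:\dr\Omega\to\Gamma$. As $x$ and $y$ span the same ray, $x$ is a minimal disc bounded by $\Gamma$.

In conformal coordinates $x$ is a smooth solution of the analytic elliptic system $\Delta x=\la\nabla x,\nabla x\ra x$. So $x$ and $V$ are real-analytic. The function $r=\sqrt{Q(y)}$ is positive on $\Omega$ and vanishes on $\dr\Omega$. If $V\leq0$ everywhere, this would contradict (\ref{eq:r}) and the maximum principle. So $V$ is positive somewhere.
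\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem \ref{tm:reg}]
(1) Where $V<0$, the vectors $\dr_1x$ and $\dr_2x$ span a negative definite plane tangent to $\HH^{p,q}$. This requires $q\geq2$.

(2) The function $\pi_0(y)$ is positive on $\overline\Omega$. The three functions $\pi_i(x)$ solve the same equation $\Delta u=Vu$, so the map
\[
(\pi_1(x),\pi_2(x))/\pi_0(x)=(\pi_1(y),\pi_2(y))/\pi_0(y)
\]
is harmonic for the weight $\pi_0(x)^2$. It is continuous on $\overline\Omega$, and we can suppose that its boundary value is positively oriented. By Lemma \ref{lm:rado} it is a diffeomorphism, so $x$ is an embedding. Where $V=0$ the tangent plane of $x$ is totally isotropic, which again requires $q\geq2$.

(3) Write $E=\C\oplus\R^{q+1}$, and rescale the points of $\Gamma$ to the form $(e^{ia},u)$ with $u\in S^q$. For two such points, achronality says that the spherical distance from $u$ to $u'$ is at most the distance $d(a,a')$ in the circle. So $\Gamma$ is the graph of a $1$-Lipschitz map $a\mapsto u(a)$.

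Suppose that $V\leq0$ at some point $z_0$. The span of $x$, $\dr_1x$ and $\dr_2x$ at $z_0$ is then negative semi-definite. So it is orthogonal to a non-zero vector $v$ with $\la v,v\ra\geq0$, which we can write $v=(e^{ia_0},v')$ with $|v'|\leq1$. The function $\la y,v\ra$ is harmonic for the weight $1/Q(y)$, and it vanishes at $z_0$ together with its differential.

Let $\rho(a)=\arccos(u(a)\cdot v')$. This is the distance in $S^{q+1}$ from $(u(a),0)$ to $(v',\sqrt{1-|v'|^2})$, so $\rho$ is $1$-Lipschitz. On $\Gamma$, the sign of $\la\cdot,v\ra$ is that of $\rho(a)-d(a,a_0)$. This last function is non-increasing along both half-circles from $a_0$ to $a_0+\pi$. So the subsets of $\Gamma$ where $\la\cdot,v\ra$ is positive, respectively negative, are connected.

By Lemma \ref{lm:rado}, $\la y,v\ra$ vanishes identically. Then $\rho(a_0)=0$ and $\rho(a_0+\pi)=\pi$, so $\Gamma$ contains two opposite rays. This is impossible, since $\Gamma$ lies in an affine hyperplane not containing $0$.
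\end{proof}

\subsection{Light-like polygons}

\begin{proof}[Proof of Corollary \ref{cr:polygon}]
The map $X\mapsto\xi_X$ takes its values in an affine hyperplane, and it is affine on light-like lines. It thus sends the polygon to the polygon $\Gamma$ with vertices $\xi_{X_i}$. By (\ref{eq:mink}), the product of two vertices is zero if they are equal or adjacent, and negative otherwise. Since $N\geq4$, it follows by bilinearity that two points of $\Gamma$ have negative product unless they lie on a common side, and that no side is reduced to a point. So $\Gamma$ is an achronal loop, and Theorem \ref{tm:main} and Theorem \ref{tm:reg}(1) apply.

If the $\xi_{X_i}$ are linearly independent, there is a linear map $(\pi_0,\pi_1,\pi_2)$ which sends them to the successive vertices of a convex $N$-gon in the plane $\{1\}\times\R^2$. This is a convex projection, and we conclude by Theorem \ref{tm:reg}(2).
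\end{proof}

\appendix

\section{The Dirichlet problem for harmonic maps}\label{sc:dirichlet}

\begin{proof}[Proof of Theorem \ref{tm:dirichlet}]
\emph{Existence.} The convex hull $H$ of $\gamma(\dr M)$ is compact, and $Q>0$ on $H$. To a continuous map $y:M\to H$ we associate the solution $\tilde y$ of $\dv(\nabla\tilde y/Q(y))=0$ with boundary value $\gamma$. It takes its values in $H$, depends continuously on $y$, and satisfies a uniform H\"older bound. By the Schauder fixed point theorem there is $y$ with $\tilde y=y$. It is smooth by elliptic regularity. By Lemma \ref{lm:equation}, $x=y/\sqrt{Q(y)}$ is a harmonic extension of $\gamma$. Its image lies in the half-space $\{\la\cdot,\gamma(a)\ra<0\}$, for any $a\in\dr M$.

\emph{Uniqueness.} Let $x$ and $x'$ be two solutions, with $\Delta x=Vx$ and $\Delta x'=V'x'$. The half-space condition gives a positive solution of $\Delta u=Vu$ on $M$. So the Dirichlet problem for this equation is uniquely solvable and preserves positivity. The solution with boundary value $\alpha$ is $u_\alpha(z)=\int\alpha\,d\omega_z$, where the $\omega_z$ are positive measures of bounded mass. Define $u'_\alpha$ and $\omega'_z$ in the same way from $V'$, and consider the signed measure on $\dr M\times\dr M$ given by
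\[
m=\int_M(V'-V)(z)\,\left(\omega_z\otimes\omega_z-\omega'_z\otimes\omega'_z\right)dz .
\]

We claim that $m\geq0$. Let $\alpha,\beta$ be smooth positive functions on $\dr M$, and let $\rho=\log(u'_\alpha/u_\alpha)$. Then $\rho=0$ on $\dr M$, and
\[
\dv(u_\alpha^2\nabla\rho)+u_\alpha^2|\nabla\rho|^2=(V'-V)u_\alpha^2 .
\]
Multiply by $u_\beta/u_\alpha$, which is $u_\alpha^2$-harmonic, and integrate by parts twice:
\[
\int_M(V'-V)u_\alpha u_\beta=\int_Mu_\alpha u_\beta|\nabla\rho|^2+\int_{\dr M}\alpha\beta\,\dr_\nu\rho .
\]
Exchanging $V$ and $V'$ changes $\rho$ to $-\rho$. Adding the two identities gives
\begin{equation}\label{eq:picone}
\int\alpha\otimes\beta\,dm=\int_M(u_\alpha u_\beta+u'_\alpha u'_\beta)|\nabla\rho|^2\geq0 .
\end{equation}
Sums of such products $\alpha\otimes\beta$ are dense in the non-negative continuous functions, so the claim follows.

Since $x(z)=\int\gamma\,d\omega_z$ and $x'(z)=\int\gamma\,d\omega'_z$,
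\[
\int\la\gamma(a),\gamma(b)\ra\,dm(a,b)=\int_M(V'-V)\left(\la x,x\ra-\la x',x'\ra\right)=0 .
\]
The integrand on the left is negative, so $m=0$. Taking $\alpha=\beta=1$ in (\ref{eq:picone}) shows that $u_1=u'_1$. Hence $V=V'$, and $x=x'$.
\end{proof}

\end{document}
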